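# Fourier and Rajchman algebras without disintegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudby proved that the Fourier algebra of a second countable type I group equals its Rajchman algebra if every irreducible representation is either contained in the regular representation or trivial on one of countably many non-compact closed subgroups. We give a one-page proof from the Kaplansky density theorem and the Krein–Milman theorem. It uses no direct integrals and does not need the type I hypothesis. We also give short direct proofs of the three other principal results of Knudby's paper. One of these proofs yields a group not of type I for which the two algebras coincide, answering a question of Knudby.

## 1. Introduction

Groups are locally compact, and representations are unitary and strongly continuous. The Fourier–Stieltjes algebra $B(G)$ consists of all coefficients $g\mapsto\langle\pi(g)\xi,\eta\rangle$ of representations of $G$. The Fourier algebra $A(G)$ consists of the coefficients of the left regular representation $\lambda$. It is contained in the Rajchman algebra $B_0(G)=B(G)\cap C_0(G)$.

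Hewitt and Zuckerman [HZ], extending a theorem of Menchoff, showed that this inclusion is strict for every non-compact abelian group. Khalil [Kh] showed that it is an equality for the $ax+b$ group. The main structural theorem of Knudby's paper [K2, Theorem 8.2] is the following criterion, proved there under the additional assumption that $G$ is of type I. The case of one subgroup, also for type I groups, is [K1, Theorem 4].

**Theorem 1.** *Let $G$ be second countable, and let $(H_j)_{j\in J}$ be a countable family of non-compact closed subgroups. Suppose that every irreducible representation of $G$ is trivial on some $H_j$ or is a subrepresentation of $\lambda$. Then $A(G)=B_0(G)$.*

The only earlier proof I know is Knudby's. It uses the type I hypothesis to disintegrate representations over the standard Borel space $\widehat G$. A first disintegration, together with countability of the discrete series, shows that $\lambda$ is completely reducible. A second splits an arbitrary representation into countably many pieces. Arsac's coefficient spaces, a predual computation and Jolissaint's enveloping $C_0$-representation [Jo] then eliminate the unwanted pieces.

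The proof in Section 2 needs none of these steps. From a counterexample it constructs a lower semicontinuous affine function on a compact convex set that is at least $1/2$ at every extreme point but smaller than $1/2$ somewhere. This is impossible.

Sections 3–5 reprove the three other principal results of [K2].

**Theorem 2.** *For $0<r\le2$, the groups*
$$
G_r=\left\{\begin{pmatrix}a^r&b&x\\0&a&y\\0&0&1\end{pmatrix}:a>0,\ b,x,y\in\mathbb R\right\}
$$
*are pairwise non-isomorphic, have no non-trivial compact subgroups, and satisfy $A(G_r)=B_0(G_r)$.*

**Theorem 3.** *A nilpotent group with $A(G)=B_0(G)$ is compact.*

**Theorem 4.** *There is a unimodular group whose regular representation is completely reducible and for which $A(G)\ne B_0(G)$.*

A non-unimodular example as in Theorem 4 was given earlier by Baggett and Taylor [BT].

**What is new.** The main contribution is the simplification of the proofs.

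| Theorem | Ingredients in [K2] | Ingredients here |
|---|---|---|
| 1 | Type I disintegration, coefficient spaces | Kaplansky density, Krein–Milman |
| 2 | Mackey's classification, his type I criterion, the criterion of [K1] | One inequality for a spectral measure |
| 3 | Theorems of Hewitt–Zuckerman, Herz and Ghandehari | One Riesz product, Bessel's inequality |
| 4 | Mackey theory, a long decay estimate | Rank-one matrices, a two-line decay estimate |

There are three by-products. Theorem 1 holds without the type I assumption. There is a group not of type I with $A(G)=B_0(G)$ (Corollary 7), which answers [K2, Question 1]. Finally, our example for Theorem 4 is amenable, unlike Knudby's.

## 2. Proof of Theorem 1

Besides the Krein–Milman theorem, we use three textbook facts.

**(F1)** $A(G)$ is a closed subspace of the Banach space $B(G)$, and $\|\langle\pi(\cdot)\xi,\eta\rangle\|_{B(G)}\le\|\xi\|\|\eta\|$ [Ey].

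**(F2)** The set $Q$ of positive functionals of norm at most $1$ on $C^*(G)$ is convex and weak\* compact. Its non-zero extreme points are the vector states of irreducible representations [Mu, §5.1].

**(F3)** If $\rho$ is a representation, then every positive contraction in $\rho(G)''$ is a strong limit of operators $\rho(y)$ with $y\in C^*(G)$ and $0\le y\le1$. This is the bicommutant theorem combined with Kaplansky's density theorem [Mu, §§4.1, 4.3].

A *$C_0$-representation* is one whose coefficients all vanish at infinity. We write $\operatorname{Hom}(\pi,\lambda)$ for the space of bounded intertwiners from $\pi$ to $\lambda$. We begin with a routine reduction.

**Lemma 5.** *If $\operatorname{Hom}(\pi,\lambda)\ne0$ for every non-zero $C_0$-representation $\pi$, then $A(G)=B_0(G)$.*

*Proof.* Let $u=\langle\pi(\cdot)\xi,\eta\rangle\in B_0(G)$. Project $\eta$ onto the cyclic subspace of $\xi$, and then project $\xi$ onto the cyclic subspace of the new $\eta$. This does not change $u$, so we may assume that both vectors are cyclic. The two-sided translates of $u$ vanish at infinity, so by density $\pi$ is a $C_0$-representation.

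The common kernel of all $T\in\operatorname{Hom}(\pi,\lambda)$ is invariant. It has no non-zero intertwiner into $\lambda$, since such an intertwiner could be extended by zero. By hypothesis this kernel is zero, so the vectors $T^*f$, with $f\in L^2(G)$, span a dense subspace. Now
$$
\langle\pi(\cdot)\xi,T^*f\rangle=\langle\lambda(\cdot)T\xi,f\rangle\in A(G),
$$
and (F1) gives $u\in A(G)$. ∎

*Proof of Theorem 1.* Take $J\subseteq\{1,2,\dots\}$. If the theorem fails, Lemma 5 provides a non-zero $C_0$-representation $\pi$ with $\operatorname{Hom}(\pi,\lambda)=0$. Fix a unit vector $\xi$ and define $\varphi\in Q$ by $\varphi(x)=\langle\pi(x)\xi,\xi\rangle$. Put $\varepsilon_n=2^{-n-2}$.

**Step 1: separating $\varphi$ from the representations trivial on $H_j$.** Choose a probability density $f\in L^1(G)$ supported so near the identity that $\zeta=\pi(f)\xi$ satisfies $\|\zeta\|^2>1-\varepsilon_j$. Since $\pi$ is $C_0$ and $H_j$ is closed and non-compact, for any $N$ we can successively choose $h_1,\dots,h_N\in H_j$ with
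$$
|\langle\pi(h_k)\zeta,\pi(h_l)\zeta\rangle|\le 1/N\qquad(k\ne l).
$$
The measure $m=\frac1N\sum_k\delta_{h_k}$ then satisfies $\|\pi(m)\zeta\|^2\le2/N$. Put
$$
x_j=f^* *(\delta_e-m^* *m)*f\in L^1(G).
$$
Both $f$ and $m$ act as contractions in every representation, so $0\le x_j\le1$ in $C^*(G)$. Every representation trivial on $H_j$ annihilates $x_j$. For $N$ large enough,
$$
\varphi(x_j)=\|\zeta\|^2-\|\pi(m)\zeta\|^2>1-\varepsilon_j.
$$

**Step 2: separating $\varphi$ from $\lambda$.** Let $(\eta_n)_{n\ge1}$ be dense in the unit sphere of $L^2(G)$. Since $\operatorname{Hom}(\pi,\lambda)=0$, the commutant of $\pi\oplus\lambda$ is block diagonal. Hence $1\oplus0$ belongs to the bicommutant. By (F3) there are $y_n\in C^*(G)$ with
$$
0\le y_n\le1,\qquad \varphi(y_n)>1-\varepsilon_n,\qquad \|\lambda(y_n)\eta_n\|<\tfrac14 .
$$

**Step 3: minimizing.** Define $F:Q\to[0,\infty]$ by
$$
F(\psi)=\sum_{j\in J}\bigl(1-\psi(x_j)\bigr)+\sum_{n\ge1}\bigl(1-\psi(y_n)\bigr).
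$$
Each term is non-negative, continuous and affine. Thus $F$ is lower semicontinuous and affine, and $F(\varphi)<2\sum_n\varepsilon_n=1/2$. The minimizers of $F$ therefore form a non-empty compact face of $Q$. By Krein–Milman this face has an extreme point $\psi$. Then $\psi$ is extreme in $Q$, and $F(\psi)<1/2$.

As $F(0)=\infty$, (F2) gives $\psi=\langle\sigma(\cdot)\eta,\eta\rangle$ with $\sigma$ irreducible and $\|\eta\|=1$. There are two cases.

- If $\sigma$ is trivial on some $H_j$, then $\psi(x_j)=0$, so $F(\psi)\ge1$.
- If $\sigma\subseteq\lambda$, choose $n$ with $\|\eta-\eta_n\|<1/4$. Then $\psi(y_n)\le\|\lambda(y_n)\eta\|<1/2$, so $F(\psi)>1/2$.

Both cases contradict $F(\psi)<1/2$. ∎

The averaging in Step 1 is that of Blum and Hanson [BH]. The face argument in Step 3 is Bauer's minimum principle [Ba], used here in the spirit of Rainwater's theorem [Ra].

## 3. Proof of Theorem 2

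A larger family can be treated at no extra cost. For a real $d\times d$ matrix $D$, put
$$
H=\left\{\begin{pmatrix}e^t&b\\0&e^{tD}\end{pmatrix}:t\in\mathbb R,\ b\in\mathbb R^{1\times d}\right\},
\qquad V=\mathbb R^{1+d},\qquad G(D)=V\rtimes H.
$$
Thus $G_r=G(1/r)$, with $d=1$. Let $N\subset V$ be the first coordinate axis.

**Proposition 6.** *If a representation $\pi$ of $G(D)$ is non-trivial on $N$, then $\operatorname{Hom}(\pi,\lambda)\ne0$. Consequently $A(G(D))=B_0(G(D))$.*

The proof adapts the admissibility computation of wavelet theory (see [BeT]) to an arbitrary representation.

*Proof.* By the spectral theorem, $\pi(v)=\int e^{2\pi i\chi v}\,dE(\chi)$ for $v\in V$, where $\chi$ ranges over row vectors. We have $\pi(h)E(Z)\pi(h)^{-1}=E(Zh^{-1})$ for $h\in H$. Write $\mu_\xi(Z)=\|E(Z)\xi\|^2$. The set $O=\{\chi:\chi_1\ne0\}$ is $H$-invariant, and $E(O)\ne0$ because $\pi$ is non-trivial on $N$.

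The two maps $h\mapsto(\pm1,0)h=\pm(e^t,b)$ are diffeomorphisms of $H$ onto the two halves of $O$. They transport left Haar measure $dh$ to a measure $\nu$ on $O$ with a continuous Lebesgue density. For a Borel set $Z\subseteq O$ and any $\chi$, left invariance shows that $\{h:\chi h\in Z\}$ has Haar measure at most $\nu(Z)$. Fubini's theorem gives
$$
\int_H\|E(Z)\pi(h)^{-1}\xi\|^2\,dh=\int_H\mu_\xi(Zh^{-1})\,dh\le\nu(Z)\|\xi\|^2. \tag{1}
$$

If $Z\subseteq O$ is Lebesgue null, the continuous integrand in (1) vanishes identically, so $E(Z)=0$. Hence, for a non-zero $\xi$ in the range of $E(O)$, the measure $\mu_\xi$ has a Lebesgue density. Choose a compact set $C\subset O$ with $\mu_\xi(C)>0$ on which this density is bounded. Then some non-zero multiple $\eta$ of $E(C)\xi$ has $\mu_\eta$ dominated by Lebesgue measure.

For $f\in C_c(V)$, the vector $\int_V f(v)\pi(v)\eta\,dv$ lies in the range of $E(C)$, and by Plancherel's theorem its norm is at most $\|f\|_2$. By $L^2$ duality,
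$$
\int_V|\langle\zeta,\pi(v)\eta\rangle|^2\,dv\le\|E(C)\zeta\|^2
$$
for every vector $\zeta$. Replace $\zeta$ by $\pi(h)^{-1}\zeta$ and integrate over $H$. In the coordinates $g=hv$, left Haar measure on $G(D)$ is $dh\,dv$. So (1) yields
$$
\int_{G(D)}|\langle\zeta,\pi(g)\eta\rangle|^2\,dg\le\nu(C)\|\zeta\|^2 .
$$
Therefore $(T\zeta)(g)=\langle\zeta,\pi(g)\eta\rangle$ defines an element of $\operatorname{Hom}(\pi,\lambda)$, and $T\eta\ne0$.

A non-zero $C_0$-representation is non-trivial on $N$, so Lemma 5 gives the last assertion. ∎

*Proof of Theorem 2.* The equality of the algebras is Proposition 6. On a compact subgroup of $G_r$, the coordinates $\log a$, $b$, $y$, $x$ vanish in turn, since each is a homomorphism to $\mathbb R$ once the preceding ones vanish.

To distinguish the groups, put $\delta=1/r\ge1/2$. An element $W$ of the Lie algebra has diagonal $(t,t\delta,0)$, and $\operatorname{ad}W$ has eigenvalues $0,\ t,\ t\delta,\ t(1-\delta)$. Thus every $W$ with $\operatorname{tr}(\operatorname{ad}W)=2$ satisfies
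$$
\operatorname{tr}\bigl((\operatorname{ad}W)^2\bigr)=1+\delta^2+(1-\delta)^2 .
$$
This isomorphism invariant is strictly increasing for $\delta\ge1/2$. ∎

**Corollary 7.** *There is a connected solvable Lie group, not of type I, that satisfies the hypothesis and the conclusion of Theorem 1.*

*Proof.* By Proposition 6 and Schur's lemma, every $G(D)$ satisfies both, with the single subgroup $N$. Identify $\mathbb R^4$ with $\mathbb C^2$ and take $I-D=\operatorname{diag}(i,i\sqrt2)$. Conjugation in $H$ acts by $b\mapsto be^{t(I-D)}$. So $H$ is the Mautner group $\mathbb C^2\rtimes\mathbb R$, which is not of type I [Fo, Chapters 6–7]. Since $H$ is a quotient of $G(D)$, neither is $G(D)$. ∎

Groups not of type I with the weaker property that $\lambda$ is completely reducible were constructed in [BT].

## 4. Proof of Theorem 3

We use the standard fact that a positive definite function in $A(G)$ has the form $\langle\lambda(\cdot)\xi,\xi\rangle$ [Ey].

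We also need that *the equality $A(G)=B_0(G)$ passes to $G/K$ when $K$ is compact and normal*. Indeed, a function in $B_0(G/K)$ lifts to a function in $B_0(G)$, say $\langle\lambda(\cdot)\xi,\eta\rangle$. Averaging over $K$ replaces $\xi$ and $\eta$ by $K$-fixed vectors, and these belong to $L^2(G/K)$.

**Proposition 8.** *If $G$ has a non-compact closed central subgroup $Z$, then $A(G)\ne B_0(G)$.*

We build a Riesz product, as in [HZ, FT], directly on $G$. The final orthogonality argument is modelled on Peyrière's [Pe].

*Proof.* If the subgroup $\{z^2:z\in Z\}$ has compact closure, pass to the quotient by that closure. We may thus assume that this subgroup is either trivial or not relatively compact. In both cases, for every compact $C\subseteq G$ there is $z\in Z\setminus C$ with $z^2=e$ or $z^2\notin C$. (In the second case choose $z^2\notin C\cup C^2$.)

Let $a_n=1/(2\sqrt n)$, $z_0=e$ and $K_0=\{e\}$. Take a positive definite $u_0\in C_c(G)$ with $u_0(e)=1$. At stage $n\ge1$, choose a compact symmetric set $K_n$ containing $K_{n-1}$, the support of $u_{n-1}$, and all $z_kz_l^{-1}$ with $k,l<n$. Choose $z_n\in Z\setminus K_n^2$ with $z_n^2=e$ or $z_n^2\notin K_n^2$. Let $S_n=\{z_n,z_n^{-1}\}$, a set with one or two elements, and put
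$$
u_n(g)=u_{n-1}(g)+a_n\sum_{z\in S_n}u_{n-1}(z^{-1}g).
$$
This function is positive definite, because in any representation $\sigma$ the operator $1+a_n\sum_{z\in S_n}\sigma(z)$ is positive and commutes with $\sigma(G)$. The sets $K_n$ and $zK_n$ $(z\in S_n)$ are pairwise disjoint. Hence
$$
u_n(g)=u_{n-1}(g),\qquad u_n(z_ng)=a_nu_{n-1}(g)\qquad(g\in K_n). \tag{2}
$$

In particular $\|u_n\|_\infty=u_n(e)=1$. The difference $u_n-u_{n-1}$ is bounded by $a_n$ and vanishes outside $K_{n+1}\setminus K_n$. So $u_n$ converges uniformly to a positive definite $u\in C_0(G)$, which agrees with $u_n$ on $K_{n+1}$. By (2),
$$
u(z_n)=a_n,\qquad u(z_nz_k^{-1})=a_na_k\quad(1\le k<n). \tag{3}
$$

Suppose that $u=\langle\lambda(\cdot)\xi,\xi\rangle$. By (3), the vectors $w_n=\lambda(z_n)\xi-a_n\xi$ are orthogonal and have norm at most $1$. Choose an open neighbourhood $U$ of $e$ with $UU^{-1}\subseteq K_1$, and then $g\in G$ with $\eta=\xi1_{gU}\ne0$. The sets $z_n^{-1}gU$ are pairwise disjoint, so the vectors $\lambda(z_n)^{-1}\eta$ are orthogonal too. Now
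$$
a_n\|\eta\|^2=\langle\xi,\lambda(z_n)^{-1}\eta\rangle-\langle w_n,\eta\rangle .
$$
By Bessel's inequality the right side is square-summable, whereas $\sum a_n^2=\infty$. Hence $u\notin A(G)$. ∎

*Proof of Theorem 3.* As in [K2], use induction on the nilpotency class, starting from the trivial group. By Proposition 8 the centre $Z$ is compact. Then $A(G/Z)=B_0(G/Z)$, so $G/Z$ is compact by induction. Thus $G$ is compact. ∎

## 5. Proof of Theorem 4

Let the compact group $K=\mathrm{GL}_2(\mathbb Z_p)\times\mathrm{GL}_2(\mathbb Z_p)$ act on the additive group $V=M_2(\mathbb Q_p)$ by $(k_1,k_2)\cdot X=k_1Xk_2^{-1}$. The group $G=V\rtimes K$ is unimodular and amenable.

Fix a character $\chi$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$, and give $\mathbb Z_p$ measure $1$. Identify $\widehat V$ with $M_2(\mathbb Q_p)$ through the pairing $\chi(\operatorname{tr}YX)$. The restriction $\lambda|_V$ is a multiple of the regular representation of $V$, so its spectral measure $E$ vanishes on Haar null sets.

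**A function in $B_0(G)\setminus A(G)$.** For $X\in V$, put
$$
u(X)=\int_{\mathbb Z_p^2}\int_{\mathbb Z_p^2}\chi(w^{\mathsf T}Xv)\,dw\,dv
=\operatorname{meas}\{v\in\mathbb Z_p^2:Xv\in\mathbb Z_p^2\}.
$$
If $X_{ij}\ne0$, then, with the other coordinate of $v$ fixed, the condition $(Xv)_i\in\mathbb Z_p$ confines $v_j$ to a set of measure $1/|X_{ij}|_p$. Hence $0\le u(X)\le1/\max_{i,j}|X_{ij}|_p$ for $X\neq0$.

The function $u$ is positive definite and $K$-invariant. Therefore $Xk\mapsto u(X)$ is positive definite on $G$, and it belongs to $B_0(G)$. If it were a coefficient of $\lambda$, then $u$ would be the Fourier transform of an absolutely continuous measure $\langle E(\cdot)\xi,\eta\rangle$. But $u$ is the Fourier transform of the distribution of $vw^{\mathsf T}$, a probability measure on the null set $\{\det Y=0\}$. So $A(G)\ne B_0(G)$.

**Complete reducibility.** Let $M=\lambda(G)''$. The $K$-orbits $O$ of invertible matrices in $\widehat V$ are open and therefore countable in number. Their union is conull, so $\sum_OE(O)=1$. Each $E(O)$ is central in $M$.

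For an open normal subgroup $L$ of $K$, put $e_L=\int_L\lambda(l)\,dl$, using normalized Haar measure, and let $q=E(O)e_L$. Since $e_L\to1$ strongly as $L$ shrinks, the ranges of these projections $q$ span a dense subspace of $L^2(G)$. We have
$$
q\lambda(Xk)q=\Bigl(\int_OF_X\,dE\Bigr)e_L\lambda(k),
\qquad F_X(Y)=\int_L\chi\bigl(\operatorname{tr}(Y(l\cdot X))\bigr)\,dl .
$$
The function $F_X$ is constant on each of the finitely many $L$-orbits in $O$, and $e_L\lambda(k)$ takes finitely many values. Thus $qMq$ is finite-dimensional, and $q$ is a finite sum of projections $P\in M$ with $PMP=\mathbb CP$.

A non-zero vector $\xi$ in the range of such a $P$ generates an irreducible subrepresentation. Indeed, an operator $R$ on $\overline{M\xi}$ commuting with $M$ satisfies $R\xi=PR\xi\in\mathbb C\xi$, so it is scalar. Hence the irreducible subrepresentations of $\lambda$ span a dense subspace, which means that $\lambda$ is completely reducible. ∎

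**Remark (Knudby's example).** Knudby's group is $\mathbb Q_p^2\rtimes\{m\in \mathrm{GL}_2(\mathbb Q_p):|\det m|_p=1\}$. Most of his proof is spent showing that one coefficient vanishes at infinity. This step can also be shortened. After a Fourier transform, his representation is the natural affine action on $L^2(\mathbb Q_p^2)$, and the coefficient is
$$
\psi(x,m)=\operatorname{meas}\bigl(C\cap(x+mC)\bigr),\qquad C=\mathbb Z_p^2 .
$$
Suppose $\psi(x,m)\ge p^{-n}$. The intersection is then a coset of $C\cap mC$, so $[mC:C\cap mC]$ is a power of $p$ not exceeding $p^n$. It follows that $mC\subseteq p^{-n}C$ and $x\in C+mC\subseteq p^{-n}C$. Since $|\det m|_p=1$, these conditions confine $(x,m)$ to a compact subset of the group.

## References

[Ba] H. Bauer, *Minimalstellen von Funktionen und Extremalpunkte*, Arch. Math. 9 (1958), 389–393.

[BeT] D. Bernier and K. F. Taylor, *Wavelets from square-integrable representations*, SIAM J. Math. Anal. 27 (1996), 594–608.

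[BH] J. R. Blum and D. L. Hanson, *On the mean ergodic theorem for subsequences*, Bull. Amer. Math. Soc. 66 (1960), 308–311.

[BT] L. Baggett and K. Taylor, *Groups with completely reducible regular representation*, Proc. Amer. Math. Soc. 72 (1978), 593–600.

[Ey] P. Eymard, *L'algèbre de Fourier d'un groupe localement compact*, Bull. Soc. Math. France 92 (1964), 181–236.

[Fo] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[FT] A. Figà-Talamanca, *Positive definite functions which vanish at infinity*, Pacific J. Math. 69 (1977), 355–363.

[HZ] E. Hewitt and H. S. Zuckerman, *Singular measures with absolutely continuous convolution squares*, Proc. Cambridge Philos. Soc. 62 (1966), 399–420.

[Jo] P. Jolissaint, *Notes on $C_0$-representations and the Haagerup property*, arXiv:1304.6193.

[K1] S. Knudby, *Fourier algebras of parabolic subgroups*, Math. Scand. 120 (2017), 272–290.

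[K2] S. Knudby, *Groups whose Fourier algebra and Rajchman algebra coincide*, arXiv:1609.02870.

[Kh] I. Khalil, *Sur l'analyse harmonique du groupe affine de la droite*, Studia Math. 51 (1974), 139–167.

[Mu] G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.

[Pe] J. Peyrière, *Étude de quelques propriétés des produits de Riesz*, Ann. Inst. Fourier 25 (1975), 127–169.

[Ra] J. Rainwater, *Weak convergence of bounded sequences*, Proc. Amer. Math. Soc. 14 (1963), 999.
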